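\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,amscd}

\newtheorem{Lem}{Lemma}
\newtheorem{Prop}[Lem]{Proposition}
\newtheorem{Thm}[Lem]{Theorem}
\newtheorem{Cor}[Lem]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[Lem]{Remark}
\newtheorem{Example}[Lem]{Example}

\newcommand{\C}{\mathbf{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}

\begin{center}
{\bf Galois theory for the Poisson deformations of a nilpotent orbit cover}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{0.3cm}

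\begin{abstract}
Let $X$ be a finite covering of a nilpotent orbit closure, with a {\bf Q}-factorial terminalization obtained by parabolic induction. Namikawa constructed the universal Poisson deformations of both varieties and identified the Weyl group $W(X)$ with the kernel of an explicit homomorphism. We give a short proof of this theorem. The moment map of the induced family is a Galois covering, it factors through the universal deformation of $X$, and the theorem follows by comparing degrees.
\end{abstract}

\begin{center}
{\bf Introduction}
\end{center}

Let $G$ be a connected complex semisimple group with Lie algebra $\fg$, and let $Q=U\cdot L$ be a Levi decomposition of a parabolic subgroup. Write $\fq=\fn\oplus\fl$ for the Lie algebras, $\fk$ for the center of $\fl$, and $\fr=\fk\oplus\fn$. Fix a nilpotent orbit $O'=L/L^z$ in $\fl$, an \'etale covering $(X')^0\to O'$, and its extension to a finite covering $X'\to\bar O'$ with $X'$ normal. Our hypotheses are:
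\begin{itemize}
\item[(0)] $(X')^0=L/(L^z)^0$, the superscript on $L^z$ denoting the identity component;
\item[(1)] $X'$ is {\bf Q}-factorial and terminal.
\end{itemize}
Put
$$\tilde X=G\times^Q(\fn\times X'),\qquad X=\Spec\Gamma(\tilde X,\cO),$$
$$\tilde Z=G\times^Q(\fr\times X'),\qquad Z=\Spec\Gamma(\tilde Z,\cO).$$
Then $X$ is a conical symplectic variety, it is a finite covering of the closure of the induced orbit $O=\mathrm{Ind}_{\fl}^{\fg}(O')$, and $\tilde X\to X$ is a {\bf Q}-factorial terminalization (cf.\ \cite{Ma}, \S 4). This is the situation from which Namikawa starts in \cite{Na4}. He also assumes
\begin{itemize}
\item[(2)] $O'$ is stable under the normalizer $N_G(L)$,
\end{itemize}
which we need only for the counting formula in \S 2.

There is a finite group $\tilde W'$, built from $W'=N_G(L)/L$ and the deck transformations of $(X')^0\to O'$, which acts on the family $Z\to\fk$. Its action on the central fiber $X$ is a homomorphism $\rho_X:\tilde W'\to\Aut(X/\bar O)$, whose kernel is denoted by $W_X$. The main theorem of \cite{Na4} (Theorem 9 with Proposition 10 there) says that $\tilde Z\to\fk$ and $Z/W_X\to\fk/W_X$ are the universal Poisson deformations of $\tilde X$ and $X$, and that $W_X$ is the Weyl group $W(X)$. We reprove it as Theorem \ref{main}.

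The proof in \cite{Na4} classifies the terminalizations of $Z$ by twisting parabolic subgroups. It then matches each reflection in $W(X)$ with an element of $\tilde W'$, by means of ample cones, period maps and a theorem of Brylinski and Kostant. Losev (\cite{Lo1}, \S\S 4.3--4.4) had treated the case $(X')^0=O'$ more briefly, by comparing general fibers as Hamiltonian $G$-varieties. Arbitrary coverings are treated in \cite{LMM}, \S 7, \cite{MMY}, \S 3 and \cite{Lo2}. To our knowledge, all these proofs start from the theorem of \cite{Na2} that the base of the universal deformation of $\tilde X$ is a Galois covering of that of $X$, and then locate its Galois group inside $\tilde W'$.

We need neither that theorem nor any comparison of fibers or of parabolic subgroups. Let $\cX\to S$ be the universal Poisson deformation of $X$, and let $q:\fk\to S$ be the classifying map of $Z$. The Jordan decomposition shows that the moment map $Z\to\fg$ is Galois over its image, with group $\tilde W'$ (Lemma \ref{galois}). The equality $[\fg,\fg]=\fg$ forces it to factor as
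$$Z\longrightarrow\cX\longrightarrow\fg$$
(Lemma \ref{factor}). Hence $\cX=Z/H$ for a subgroup $H\subset\tilde W'$, and the theorem comes down to the inequalities
$$\deg q=|H|\le|W_X|\le|W(X)|\le\deg q.$$
From deformation theory we use only the existence theorem for the two universal families (Theorem \ref{general}).

Several ingredients are borrowed. The model of $\tilde Z$ over the regular part of $\fk$, and the extension of the action to $Z$ by normalization, are in \cite{Na4}. Lemma \ref{galois} is a version for coverings of a classical fact on decomposition classes (cf.\ \cite{Bo} and \cite{Lu}, \S 3). The rigidity of moment maps under deformation, and the use of universality to see that $W_X\subset W(X)$, appear in \cite{Lo1}. Lemma \ref{betti} is a known computation (cf.\ \cite{Lo1}, \cite{Ma}). We include proofs of all of these. What we add is the treatment of $\cX$ as an intermediate covering, and the resulting count of degrees.

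The main theorem is proved in \S 1. In \S 2 we deduce that $\rho_X$ is onto and recover Namikawa's formula for the number of terminalizations. In \S 3 we write out the factorization in an example.

\begin{center}
\S\ {\bf 1}. The moment map and the universal Poisson deformations
\end{center}

We identify $\fg$ with $\fg^*$ by the Killing form, and denote by $\bar y\in\bar O'$ the image of $y\in X'$. The group $Q$ acts on $\fr\times X'$ through the identification
$$\fr\times X'=\{(\xi,y)\in\fq\times X'\mid \xi-\bar y\in\fr\},$$
by the adjoint action on $\xi$ and through $Q\to L$ on $y$. For $t\in\fk$ and $x\in\fn$ put
$$\eta[g,t+x,y]=t,\qquad \mu[g,t+x,y]=\Ad_g(t+x+\bar y).$$
The map $\eta:\tilde Z\to\fk$ is flat with central fiber $\tilde X$. The map $\mu:\tilde Z\to\fg$ is projective, since $\tilde Z$ is finite over $G/Q\times\fg$. As $\tilde Z$ is normal, the ring $R=\Gamma(\tilde Z,\cO)$ is the integral closure of $\mu^*\C[\fg]$ in the function field $\C(\tilde Z)$. Let $K$ be the fraction field of $\mu^*\C[\fg]$.

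The Poisson structure comes from Hamiltonian reduction. The group $L$ acts freely on $T^*(G/U)\times X'=(G\times^U\fq)\times X'$ with moment map $([g,\xi],y)\mapsto\bar y-\xi_{\fl}$, and $\tilde Z$ is the quotient by $L$ of the inverse image of $\fk$. Since $L$ fixes $\fk$ pointwise, $\tilde Z$ inherits a Poisson bracket for which $\C[\fk]$ is central and $\mu$ is a moment map for $G$. Thus the functions $\mu_\xi=(\mu,\xi)$ satisfy
$$\{\mu_\xi,\mu_\zeta\}=\mu_{[\xi,\zeta]}\qquad(\xi,\zeta\in\fg).$$
The square of the scaling action of $\C^*$ on $\bar O'$ lifts to $X'$ (\cite{BK}, \S 1). Together with the square of the scaling action on $\fr$, it gives a $\C^*$-action on $\tilde Z$. Then $R=\bigoplus_{i\ge0}R_i$, the $\mu_\xi$ and the elements of $\fk^*$ have degree $2$, and the bracket has degree $-2$.

Let $\tilde N$ be the group of pairs $(n,\theta)$, where $n\in N_G(L)$ stabilizes $O'$ and $\theta$ is an automorphism of $(X')^0$ lifting $\Ad_n$. We have the following.
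\begin{itemize}
\item[$(*)$] If $n\in N_G(L)$ and $y,y'\in(X')^0$ satisfy $\Ad_n\bar y=\bar y'$, then there is exactly one $(n,\theta)\in\tilde N$ with $\theta(y)=y'$. It is given by $\theta(ly)=(nln^{-1})y'$ for $l\in L$.
\end{itemize}
Indeed, conjugation by $n$ carries $(L^{\bar y})^0$ onto $(L^{\bar y'})^0$. By (0) these are the stabilizers of $y$ and $y'$, so the formula defines an automorphism. A lift to a connected covering is determined by its value at one point.

By $(*)$, the map $l\mapsto(l,l)$ embeds $L$ in $\tilde N$ as a normal subgroup. Put $\tilde W'=\tilde N/L$. It is finite, since there is an exact sequence
$$1\to\Aut((X')^0/O')\to\tilde W'\to W'.$$
Under (2) the last map is onto, by $(*)$. Every element of $W'$ has a representative normalizing a given maximal torus of $L$, so $\tilde W'$ is then the group defined in \cite{Na4}. The action constructed below is also the one defined there.

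\begin{Lem}\label{galois}
The extension $\C(\tilde Z)/K$ is Galois with group $\tilde W'$, and $\C(Z)=\C(\tilde Z)$. The group $\tilde W'$ acts on $Z$ by graded Poisson automorphisms, and $Z\to\fk$ is equivariant.
\end{Lem}

{\em Proof}. Let $\fk^{reg}\subset\fk$ be the dense open set of elements whose centralizer in $\fg$ is $\fl$. For $t\in\fk^{reg}$ and $y\in X'$, the operator $\mathrm{ad}(t+\bar y)$ is invertible on $\fn$, because its semisimple part $\mathrm{ad}\,t$ is. So the $U$-orbit of $t+\bar y$ is open in $t+\bar y+\fn$ and has finite stabilizer. As $U$ is unipotent, the orbit is closed and the stabilizer is trivial. Therefore the natural map
$$G\times^L(\fk^{reg}\times X')\longrightarrow\eta^{-1}(\fk^{reg})$$
is bijective. It is an isomorphism, since the target is normal.

On the open subset $Z^0=G\times^L(\fk^{reg}\times(X')^0)$ we let $\tilde W'$ act by
$$(n,\theta)\cdot[g,t,y]=[gn^{-1},\Ad_nt,\theta(y)].$$
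This action preserves $\mu$. It is free: if $(n,\theta)$ fixes $[g,t,y]$, then $n\in L$ and $\theta(y)=ny$, so $(n,\theta)=(n,n)$ by $(*)$.

It is also transitive on the fibers of $\mu|_{Z^0}$. Suppose that $\mu[g,t,y]=\mu[g',t',y']$, and put $n=g'^{-1}g$. Uniqueness of the Jordan decomposition gives $\Ad_nt=t'$ and $\Ad_n\bar y=\bar y'$. Both $t$ and $t'$ have centralizer $\fl$, so $n\in N_G(L)$. The pair $(n,\theta)$ given by $(*)$ sends the first point to the second.

Thus $Z^0/\tilde W'\to\fg$ is injective, hence birational onto the closure of its image. This proves the first assertion. The integral closure $R$ then has fraction field $\C(\tilde Z)$ and is stable under the Galois group. The bracket and the Euler derivation of the grading preserve $K$, and derivations extend uniquely to algebraic extensions. So the Galois group preserves both. The equivariance of $\eta$ is visible on $Z^0$. $\square$

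\begin{Lem}\label{factor}
{\rm (i)} If $f\in R_2$ vanishes on $\tilde X$, then $f\in\fk^*$.

{\rm (ii)} Let $A\subset R$ be a graded Poisson subalgebra such that the restriction map $A\to\Gamma(\tilde X,\cO)=\C[X]$ is onto. Then $\mu^*\C[\fg]\subset A$.
\end{Lem}

{\em Proof}. (i) Let $\ell\subset\fk$ be a line through $0$, with linear coordinate $s$. On the variety $\eta^{-1}(\ell)$ the function $s$ generates the ideal of $\tilde X$, so $f/s$ is regular and has degree $0$. The regular functions on $\eta^{-1}(\ell)$ form a graded domain which is finite over $\C[\fg]$, and hence $f/s$ is constant. So $f$ is constant on every fiber of $\eta$. Since $\eta$ has a section, $f\in\C[\fk]_2=\fk^*$.

(ii) By (i) we have $R_2=A_2+\fk^*$. As $\fk^*$ is central,
$$\mu_{[\xi,\zeta]}=\{\mu_\xi,\mu_\zeta\}\in\{R_2,R_2\}=\{A_2,A_2\}\subset A.$$
Now use $[\fg,\fg]=\fg$. $\square$

\begin{Lem}\label{betti}
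The second Betti number of the smooth locus $\tilde X_{reg}$ is at most $\dim\fk$.
\end{Lem}

{\em Proof}. The connected center of $L$ acts trivially on $(X')^0$. So $(X')^0=M/J$, where $M$ is the simply connected cover of $[L,L]$. Since $M$ is semisimple and $2$-connected, both $H^2(M/J,\mathbf Z)$ and $\mathrm{Pic}(M/J)$ are isomorphic to the character group of $J$. Moreover $\mathrm{Pic}(M/J)=\mathrm{Cl}(X')$, because $X'\setminus(X')^0$ has codimension at least $2$. This group is torsion by (1), since the normal affine cone $X'$ has trivial Picard group. Hence $b_2((X')^0)=0$.

The complement of $V=G\times^Q(\fn\times(X')^0)$ in $\tilde X_{reg}$ has codimension at least $2$, so $b_2(\tilde X_{reg})=b_2(V)$. As $G/Q$ is simply connected, the Leray spectral sequence of $V\to G/Q$ gives
$$b_2(V)\le b_2(G/Q)+b_2((X')^0)=\dim\fk.\quad\square$$

We now state the general result that we use. A {\em graded Poisson deformation} is a flat $\C^*$-equivariant Poisson family, with bracket of degree $-2$ and with a given identification of the central fiber. Its base is the spectrum of a finitely generated positively graded algebra, and its total space is projective over such a spectrum. Isomorphisms of deformations must be the identity on the central fiber. We call a graded deformation {\em universal} if every graded deformation is isomorphic to its pull-back by a unique equivariant map of bases, and if the corresponding property holds for ungraded deformations over local Artinian bases.

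\begin{Thm}[Namikawa]\label{general}
Let $X$ be any conical symplectic variety whose bracket has degree $-2$, let $\tilde X\to X$ be a {\bf Q}-factorial terminalization, and put $d=b_2(\tilde X_{reg})$.

{\rm (i)} $\tilde X$ has a universal Poisson deformation $\tilde\cX\to P$, where $P$ is a vector space of dimension $d$ whose linear functions have degree $2$.

{\rm (ii)} $X$ has a universal Poisson deformation $\cX\to S$, where $\cX$ is affine and $S\cong\mathbf A^d$.

{\rm (iii)} There is a finite surjective equivariant map $q:P\to S$ such that $\Spec\Gamma(\tilde\cX,\cO)\cong\cX\times_SP$ as graded Poisson deformations of $X$.
\end{Thm}

See \cite{Na1}, Corollary 2.5 and Theorems 5.1 and 5.5; the graded formulation is in \cite{Lo1}, \S\S 2.2--2.4. The Weyl group $W(X)$ is the group $\Aut(P/S)$ of deck transformations of $q$ (cf.\ \cite{Na3}, \S 2). The only property of it that we use is the obvious inequality $|W(X)|\le\deg q$.

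\begin{Prop}\label{tower}
The family $\eta:\tilde Z\to\fk$ is the universal Poisson deformation of $\tilde X$. With the resulting identification $P=\fk$, we have
$$Z=\cX\times_S\fk,\qquad \mu^*\C[\fg]\subset\C[\cX]\subset R,$$
and $Z\to\cX$ is a finite map of normal varieties of degree $\deg q$.
\end{Prop}

{\em Proof}. By Theorem \ref{general}, $\tilde Z\cong\tilde\cX\times_P\fk$ for an equivariant map $p:\fk\to P$. It is linear, because both spaces have weight $2$. Let $A\subset R$ be the pull-back of $\C[\cX]$ by $\tilde Z\to\tilde\cX\to\cX$. It restricts onto $\C[X]$, so it contains $\mu^*\C[\fg]$ by Lemma \ref{factor}. In particular, $\mu$ is constant on the fibers of $\tilde Z\to\tilde\cX$. The non-empty fibers are closed subvarieties isomorphic to $\Ker p$, and $\mu$ is projective. Hence $\Ker p=0$, and $p$ is an isomorphism by Lemma \ref{betti}.

Theorem \ref{general} (iii) now gives $Z=\cX\times_S\fk$. The map $q$ is flat, being a finite surjection of smooth varieties. So $Z\to\cX$ is finite and faithfully flat of degree $\deg q$. It follows that $\C[\cX]=A$ and that $\cX$ is normal. $\square$
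\vspace{0.2cm}

In particular, $Z\to\fk$ is flat with central fiber $X$. By Lemma \ref{galois}, $\tilde W'$ acts on this fiber and preserves the map $\mu:X\to\bar O$. This defines
$$\rho_X:\tilde W'\to\Aut(X/\bar O),\qquad W_X=\Ker\rho_X.$$

\begin{Thm}\label{main}
The action of $W_X$ on $\fk$ identifies $W_X$ with $W(X)$. The vertical maps in the diagram
$$\begin{CD}
G\times^Q(\fr\times X') @>>> Z/W_X\\
@VVV @VVV\\
\fk @>>> \fk/W_X
\end{CD}$$
are the universal Poisson deformations of $G\times^Q(\fn\times X')$ and of $X$.
\end{Thm}

{\em Proof}. By Proposition \ref{tower}, $\C(\cX)$ is an intermediate field of the Galois extension $\C(Z)/K$. It is therefore the fixed field of a subgroup $H\subset\tilde W'$ of order $\deg q$. Since $\cX$ is normal, $\cX=Z/H$. The group $H$ fixes $\C[\cX]$, which maps onto $\C[X]$. Hence $H\subset W_X$.

An element $w\in W_X$ is a graded Poisson automorphism of $Z$ which is the identity on $X$. It thus identifies the deformation $Z\to\fk$ with its pull-back by $w:\fk\to\fk$. The classifying map is unique, so $q\circ w=q$. We get a homomorphism $W_X\to W(X)$.

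This homomorphism is injective. Suppose that $w\in W_X$ acts trivially on $\fk$. Then the invariants $R^w$ form a graded $\C[\fk]$-submodule of $R$. Averaging over the powers of $w$ shows that $R^w$ maps onto $R/\fk^*R=\C[X]$. The graded Nakayama lemma gives $R^w=R$, that is, $w=1$.

Altogether we have
$$\deg q=|H|\le|W_X|\le|W(X)|\le\deg q.$$
So $H=W_X=W(X)$, and $q$ is a Galois covering with this group. Therefore $\cX=Z/W_X$ and $S=\fk/W_X$. The left vertical map is universal by Proposition \ref{tower}. $\square$

\begin{Rem}
Theorem \ref{main} holds without (0), for any connected $L$-equivariant covering of $O'$ satisfying (1); this is the generality of \cite{MMY}. The extension $\C(Z)/K$ is still finite, and only the construction of $H$ changes. Since $L$ is connected, every element of $\tilde N$ is given by the formula in $(*)$, and $(*)$ holds whenever $nL^yn^{-1}=L^{y'}$. So $\tilde W'$ acts as before, and two points of $Z^0$ lie in one orbit as soon as they have the same image in $\fg$ and the same stabilizer in $G$.

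The Poisson subalgebra $\C[\cX]$ contains the $\mu_\xi$, so it is $G$-stable. As $G$ acts trivially on $\fk$, the points in a fiber of $Z=\cX\times_S\fk\to\cX$ have the same image in $\fg$ and the same stabilizer. Thus a general fiber lies in one $\tilde W'$-orbit. Let $H\subset\tilde W'$ be the subgroup fixing $\C[\cX]$ pointwise. An element outside $H$ moves a general point out of its fiber. Hence $H$ is transitive on a general fiber, and $\cX=Z/H$.
\end{Rem}

\begin{center}
\S\ {\bf 2}. The image of $\rho_X$
\end{center}

We again assume (0) and (1). The two statements of this section are Proposition 13 and Theorem 14 of \cite{Na4}.

\begin{Prop}\label{onto}
Every element of $\Aut(X/\bar O)$ lies in the image of $\rho_X$.
\end{Prop}

{\em Proof}. Let $a\in\Aut(X/\bar O)$. It preserves the grading and the bracket, by the argument at the end of the proof of Lemma \ref{galois}. Changing the identification of the central fiber of $\cX$ by $a$ gives another universal deformation of $X$. So $a$ extends to a graded Poisson automorphism $\hat a$ of $\cX$. By Lemma \ref{factor} (i), the functions $\hat a^*\mu_\xi-\mu_\xi$ lie in $\fk^*$, and so they are central. Hence
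$$\hat a^*\mu_{[\xi,\zeta]}=\{\hat a^*\mu_\xi,\hat a^*\mu_\zeta\}=\{\mu_\xi,\mu_\zeta\}=\mu_{[\xi,\zeta]}.$$
Thus $\hat a^*$ is an automorphism of $\C(\cX)$ over $K$. It extends to the Galois extension $\C(Z)$, where it is induced by some $w\in\tilde W'$. Restricting to $X$ gives $\rho_X(w)=a$. $\square$
\vspace{0.2cm}

For the count we need one further general result, which is also used in \cite{Na4}. In the setting of Theorem \ref{general}, the points $t\in P$ for which the fiber $\tilde\cX_t$ is not affine form the complexification of a real hyperplane arrangement. The number of its chambers is $|W(X)|$ times the number of {\bf Q}-factorial terminalizations of $X$ (\cite{Na3}, \S 2, Main Theorem and Remark 10).

\begin{Cor}\label{count}
Assume also {\rm (2)}. Let $N$ be the number of $G$-conjugacy classes of parabolic subgroups with Levi part $L$. Up to isomorphism over $X$, there are exactly
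$$N\cdot|\Aut(X/\bar O)|\,/\,|\Aut((X')^0/O')|$$
{\bf Q}-factorial terminalizations of $X$.
\end{Cor}

{\em Proof}. For $t\in\fk^{reg}$ the fiber $\eta^{-1}(t)\cong G\times^LX'$ is affine. Let $t\notin\fk^{reg}$, and let $o\in X'$ be the vertex. The orbit of $[1,t,o]$ under the centralizer $G^t$ is the flag variety $G^t/(G^t\cap Q)$, which has positive dimension. So $\eta^{-1}(t)$ is not affine.

The arrangement therefore consists of the root hyperplanes in $\fk$. The number of chambers depends only on the intersection lattice \cite{Za}, so we may compute it in the real form on which the roots are real. There the chambers correspond to the parabolic subgroups with Levi part $L$. The group $W'$ permutes these freely, and two of them lie in one orbit exactly when they are $G$-conjugate. So there are $N|W'|$ chambers and, by Theorem \ref{main}, $N|W'|/|W_X|$ terminalizations. Finally, (2) and Proposition \ref{onto} give
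$$|W'|\cdot|\Aut((X')^0/O')|=|\tilde W'|=|W_X|\cdot|\Aut(X/\bar O)|.\quad\square$$

\begin{center}
\S\ {\bf 3}. An example
\end{center}

\begin{Example}
Let $G=Sp(2m)$, let $Q$ be the stabilizer of a line $\ell\subset\C^{2m}$, and let $O'=\{0\}$. Then $\tilde X=T^*\mathbf P^{2m-1}$ and $\tilde W'=\mathbf Z/2\mathbf Z$. Write $B^*$ for the symplectic adjoint of a matrix $B$. The map $B\mapsto B-B^*$ identifies $\mathrm{Hom}(\C^{2m},\ell)$ with $\fr$. Hence
$$Z=\{B\in\mathrm{End}(\C^{2m})\mid\mathrm{rank}\,B\le1\},\qquad\eta(B)=\mathrm{tr}\,B,\qquad\mu(B)=B-B^*.$$
The Galois involution of $\mu$ is $B\mapsto-B^*$, and $X$ is the locus $\mathrm{tr}\,B=0$.

If $m=1$, then $-B^*=B-(\mathrm{tr}\,B)I$, so the involution is trivial on $X$. Thus $W(X)=\mathbf Z/2\mathbf Z$ and $\cX=sl(2)$.

If $m\ge2$, the involution is non-trivial on $X$, which is a double covering of $\bar O$. Thus $W(X)=1$ and $\cX=Z$. Since $N=1$, Corollary \ref{count} gives two terminalizations. They are the two sides of the Mukai flop.
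\end{Example}

\end{document}
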